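\documentclass{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\newtheorem*{thmMAIN}{Theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bJ}{\mathbf{J}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Expressing a Power of a Form as a Single Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F\in\CC[x_1,\dots,x_n]$ be a form of degree $d$. How large must a square matrix of linear forms be, if its determinant is to be a power of $F$? The construction of Backelin and Herzog gives, for general $F$, a size which is essentially exponential in the number of coefficients of $F$.

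We prove that size at most $(nd)^{Cn}$ is enough for every $F$, where $C$ is an absolute constant. For $d\geq n^2$ this is polynomial in the number of coefficients, and it is optimal apart from the value of $C$. For fixed $d$ it is optimal apart from a factor $O(\log n)$ in the exponent. We also give a $GL_n$-equivariant determinantal formula for a power of the universal form.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F\in\CC[x_1,\dots,x_n]$ be a non-zero form of degree $d$, with $n,d\geq2$. In this paper we study the identities
$$F^r=\det M,$$
where $M$ is an $rd\times rd$ matrix of linear forms. We write $\rho(F)$ for the least $r\geq1$ for which such an identity exists.

Binary forms split into linear factors, so they have $\rho(F)=1$. By a theorem of Dickson \cite{D21}, so do general ternary forms. From four variables on this fails, as the Noether--Lefschetz Theorem shows for general surfaces of degree at least $4$.

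One can weaken the problem in two ways. Chiantini and Geramita \cite{CG15} keep the size of the matrices and allow several summands: a general form is a sum of $k^{n-3}$ determinants of size $k$, with any prescribed non-negative homogeneous degree matrix of trace $d$. The other way is to keep a single determinant, and to ask only that it cut out the hypersurface $F=0$ set-theoretically. This leads to $\rho(F)$, and it is the question with which Beauville opens his survey \cite{B18} of Ulrich bundles.

That $\rho(F)$ is finite is a theorem of Backelin and Herzog (\cite{BH89}, see also \cite{HUB91} and \cite{BES17}). If $F$ is a sum of $t\geq2$ products of linear forms, their construction gives $\rho(F)\leq d^{t-2}$. A general form needs $t\geq s_d/(nd)$ products, where
$$s_d=\binom{n+d-1}{n-1}$$
is the number of its coefficients. So this bound has order $d^{\Theta(d^2)}$ for quaternary forms and $\exp(\Theta(n^{d-1}))$ in fixed degree, and it is doubly exponential when $d=n$. The recent papers \cite{LRT26}, \cite{LT26} and \cite{K26} on ranks of Ulrich bundles concern lower bounds. These are far smaller, and so is the bound obtained by counting parameters.

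\begin{ex}\label{count}
The map $F\mapsto F^r$ has finite fibres. So the forms $F$ such that $F^r$ is a linear determinant lie in a variety of dimension at most $n(rd)^2$. Hence, for general $F$, the least size of $M$ satisfies
\begin{equation}\label{lower}
d\rho(F)\geq\sqrt{s_d/n}\geq\sqrt{d^{n-1}/n!}\,.
\end{equation}
If $d\geq n^2$, then $n!\leq d^{(n-1)/2}$, and we get $d\rho(F)\geq d^{(n-1)/4}\geq(nd)^{n/12}$.
\end{ex}

We show that this count predicts the right order of growth (see Theorem \ref{main}).

\begin{thmMAIN}({\bf Main})
There is an absolute constant $C$ with the following property. Every form of degree $d$ in $n$ variables has a power which is the determinant of a matrix of linear forms of size at most $(nd)^{Cn}$.
\end{thmMAIN}

Thus, for $d\geq n^2$ and $F$ general, the least size lies between $\sqrt{s_d/n}$ and $s_d^{\,6C}$. In any fixed degree it lies between $\exp(\Omega(n))$ and $\exp(O(n\log n))$, see Proposition \ref{top}. For a small number of variables a second, equivariant, construction does better. It gives $\rho(F)\leq d^{\binom{n+1}2-2}$, and in particular $\rho(F)\leq d^8$ for every quaternary form (Theorem \ref{equiv}).

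The proof of the Main Theorem does not decompose $F$ into products of linear forms. We first construct a \emph{singular} matrix $A$ of linear forms, of constant rank off the hypersurface $F=0$, whose kernel is very small. We then find a matrix $N$, of high degree, such that $A-N$ is invertible off the hypersurface, and we factor $N$ into linear matrices through spaces of small total dimension. The usual way of replacing a product by a larger determinant (see \cite{V79}) needs identity blocks between the factors, and these are not linear. The main point is that many copies of $A$, which are all being corrected at the same time, can take the place of the identity blocks.

In geometric terms we obtain the following statement, proved in \S\ref{ext}.

\begin{cor}\label{ci}
Let $X\subset\PP^{n-1}$ be a complete intersection of hypersurfaces of degrees $d_1,\dots,d_c\geq2$. Then $X$ is the support of a sheaf $\mathcal E$ which has a linear resolution of length $c$ on $\PP^{n-1}$, and $h^0(\mathcal E)\leq\prod_i(nd_i)^{Cn}$.
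\end{cor}

Here the support is meant set-theoretically: $\mathcal E$ is an Ulrich sheaf on a thickening of $X$. The identity $\det M=F^r$ does not force $F$ to annihilate the cokernel of $M$. The \emph{Ulrich complexity} of \cite{BES17} imposes this further condition, and we claim no upper bound for it.

\section*{Preliminaries}

We put $R=\CC[x_1,\dots,x_n]$ and $U=\{x\in\CC^n: F(x)\neq0\}$. From now on, the constants implied by the symbol $O$ are absolute.

A \emph{matrix of degree $e$} from $V$ to $V'$, two finite dimensional vector spaces, is an element of $R_e\otimes{\rm Hom}(V,V')$. It is \emph{linear} if $e=1$ and \emph{constant} if $e=0$. We also use homogeneous matrices over $R[1/F]$. Statements about kernels, images, inverses and eigenvalues refer to the values of the matrices at an arbitrary point of $U$.

\begin{rem}\label{reduc}
Let $F$ be irreducible, and let $M$ be a linear $m\times m$ matrix which is invertible on $U$. Then $\det M$ is a non-zero constant times $F^{m/d}$, and we can absorb the constant in a row.

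For any $F\neq0$, the form $F+x_{n+1}x_{n+2}^{d-1}$ is irreducible, and it restricts to $F$. So it is enough to prove the Main Theorem for irreducible forms, at the cost of changing $C$.
\end{rem}

Let $S_l$ be the space of forms of degree $l$ in new variables $y_1,\dots,y_n$. From $s_l=\dim S_l=\prod_{i=1}^{n-1}(l+i)/i$ one gets
\begin{equation}\label{dims}
s_{l+e}\leq3s_l,\qquad s_l-s_{l-e}\leq\frac{ne}{l}\,s_l\qquad\mbox{for } l\geq ne.
\end{equation}
The polarization operator $D=\sum x_i\,\partial/\partial y_i$ is a linear matrix from $S_l$ to $S_{l-1}$. Multiplication by a form $G(y)$ is a \emph{constant} matrix.

\smallskip
The \emph{width} $w(M)$ of a matrix $M$ of degree $e\geq1$ is the least $w$ such that
$$M=\beta M_e\cdots M_1\alpha,$$
with $\alpha,\beta$ constant and the $M_i$ linear of size $w\times w$. This is the width of an algebraic branching program, in the sense of \cite{N91}. Smaller rectangular factors are allowed, since they can be padded with zeroes. Transposition and multiplication by constant matrices do not increase the width. Moreover
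\begin{equation}\label{rules}
\begin{gathered}
w(MM')\leq\max\{w(M),w(M')\},\qquad w(M+M')\leq w(M)+w(M'),\\
w(M\otimes c)\leq w(M)\rk c,
\end{gathered}
\end{equation}
where the summands have the same degree and $c$ is constant.

A general form has large width, but its width \emph{per copy} is bounded. The next Lemma is an algebraic analogue of a result of Potechin \cite{P17}. The use of commutators in this context goes back to \cite{BC92}.

\begin{lem}\label{scalar}
If $G$ is a form of degree $e\geq1$ and $c$ is a constant matrix, then $w(G(x)\,c)\leq4(\rk c+s_{ne})$.
\end{lem}
\begin{proof}
The commutator $[D,G(y)]$ is the multiplication by $DG$, and $D^eG=e!\,G(x)$. Hence, with $b_j=(-1)^j\binom ej/e!$,
$$G(x)\cdot1=\sum_{j=0}^eb_jD^{e-j}G(y)D^j .$$
Take $l=ne$. The right side acts on $u\in S_l$ as follows. Form the pair $(u,b_0G(y)u)$, apply for $j=1,\dots,e$ the linear matrix
$$(u,v)\mapsto(Du,\;Dv+b_jG(y)Du),$$
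and take the second component. All the spaces involved have dimension at most $4s_l$, by \eqref{dims}. Finally, $c$ factors through $\lceil\rk c/s_l\rceil$ copies of $S_l$.
\end{proof}

We also need the twisted sum used in \cite{BH89} and \cite{HUB91}. Let $\zeta$ be a primitive $d$-th root of unity. On any $\ZZ/d$-graded space $E=\bigoplus E_i$, we denote by $Z$ the operator equal to $\zeta^i$ on $E_i$. A matrix $B$ on $E$ is \emph{cyclic} if $BE_i\subset E_{i+1}$. For cyclic matrices $B_1,\dots,B_k$ put
$$\hat B_\nu=Z\otimes\dots\otimes Z\otimes B_\nu\otimes1\otimes\dots\otimes1,\qquad
B_1\boxplus\dots\boxplus B_k=\textstyle\sum_\nu\hat B_\nu .$$
This is cyclic for the total grading. Since $\hat B_{\nu'}\hat B_\nu=\zeta\hat B_\nu\hat B_{\nu'}$ for $\nu<\nu'$, the $q$-binomial theorem gives
\begin{equation}\label{twist}
(B_1\boxplus\dots\boxplus B_k)^d=\textstyle\sum_\nu\hat B_\nu^d=\sum_\nu1\otimes\dots\otimes B_\nu^d\otimes\dots\otimes1 .
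\end{equation}

\section{Some lemmas about singular matrices of linear forms}

Our main Lemma explains how a singular linear matrix can be used to linearize its own correction.

\begin{lem}\label{close}
Let $A$ be a linear matrix on $K$, let $p$ be a constant projection of $K$ onto a subspace $V$, and let $0\neq V'\subset V$ be a subspace. Let $N=N_e\cdots N_1N_0$, with $e\geq1$, be a product of linear matrices
$$K\xrightarrow{N_0}Y_1\xrightarrow{N_1}Y_2\to\dots\to Y_e\xrightarrow{N_e}K .$$
Assume that, at every point of $U$:
\begin{enumerate}
\item[(a)] $A^d$ commutes with $p$, and its restriction $\Sigma$ to $V$ is invertible;
\item[(b)] if $\Theta=\Sigma^{-1}pA^{d-1}|_V$, then $\Theta^e$ restricts to an automorphism of $V'$;
\item[(c)] $pA^{d-1}N_e=0$ and $N_0A^{d-1}p=0$;
\item[(d)] $A-\lambda N$ is invertible for all $\lambda\in\CC^*$.
\end{enumerate}
Assume also that $\sum_j\dim Y_j\leq\dim V'$. Then there is a linear matrix on $K\otimes V'$ which is invertible on $U$.
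\end{lem}
\begin{proof}
Identify $Y_1\oplus\dots\oplus Y_e$ with a subspace of $V'$. Choose constant projections $q_j:V'\to Y_j$, with $q_jY_i=0$ for $i\neq j$, and $p':V\to V'$. Write $\tau$ for the exchange of two tensor factors. Define linear matrices on $K\otimes V'$ by
\begin{align*}
\Phi_0&=\tau\,(N_0\otimes1),&&\mbox{with image in }V'\otimes Y_1,\\
\Phi_j&=p\otimes N_jq_j\quad(0<j<e),&&\mbox{with image in }V\otimes Y_{j+1},\\
\Phi_e&=\tau\,(p'p\otimes N_eq_e),&&\mbox{with image in }(\im N_e)\otimes V'.
\end{align*}
We claim that $A\otimes1-\sum_{j=0}^e\Phi_j$ is invertible on $U$.

Let $u$ be in its kernel, and put $v=\sum_{j<e}\Phi_ju\in V\otimes V'$. Then
\begin{equation}\label{ker}
(A\otimes1)u=v+\Phi_eu .
\end{equation}
Apply $pA^{d-1}\otimes1$. By (a) and the first half of (c), we get $(p\otimes1)u=(\Theta\otimes1)v$. Applying $1\otimes q_j$ gives $(p\otimes q_j)u=(\Theta\otimes1)\Phi_{j-1}u$ for $1\leq j\leq e$. Therefore
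\begin{equation}\label{chain}
\Phi_ju=(\Theta\otimes N_j)\Phi_{j-1}u\qquad(0<j<e)
\end{equation}
and, by (b),
$$\Phi_eu=\tau\,(p'\Theta^e\otimes N_e\cdots N_1)\Phi_0u=(N\otimes\Theta^e)u .$$

Now put $u'=u-(A^{d-1}\Sigma^{-1}\otimes1)v$. By the second half of (c), we have $(N_0\otimes1)u'=(N_0\otimes1)u$. So \eqref{ker} becomes
$$(A\otimes1-N\otimes\Theta^e)u'=0 .$$
In a basis of $V'$ which makes $\Theta^e$ triangular, this operator is block triangular. Its diagonal blocks are of the form $A-\lambda N$ with $\lambda\neq0$, so $u'=0$ by (d). Hence $\Phi_0u=0$. Then $v=0$ by \eqref{chain}, and $u=u'=0$.
\end{proof}

We now construct the singular matrix from which $A$ will be assembled. Denote by $\mu$ the multiplication by $F(y)$. On each $S_l$, put $P=D^d\mu$.

\begin{lem}\label{P}
Let $c_a=(a+d)!/a!$. Then $\prod_{a=0}^l(P-c_aF)=0$ on $S_l$. In particular, the eigenvalues of $P/F$ are positive real numbers.
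\end{lem}
\begin{proof}
Fix $x\in U$. Choose linear coordinates $z_1,\dots,z_n$ on the $y$-space in which $x=(1,0,\dots,0)$, and put $I=(z_2,\dots,z_n)$. Then $D=\partial/\partial z_1$ and $F(y)\equiv F(x)z_1^d$ modulo $I$. So $P$ preserves the filtration of $S_l$ by the subspaces $I^j\cap S_l$, and it acts on the $j$-th quotient as the scalar $c_{l-j}F(x)$.
\end{proof}

\begin{nota}
Fix an integer $L\geq n^2d$, to be chosen later, and put
$$\gamma=nd/L,\qquad f=F^{2(L+d)}.$$
Let $E_i=S_{L+d-i}$ for $1\leq i\leq d$, with indices read modulo $d$, so that $E_0=S_L$. Let $E=\bigoplus E_i$ and $b=\dim E$. By \eqref{dims}, $ds_L\leq b\leq3ds_L$. We denote by $B$ the cyclic linear matrix on $E$ given by
$$E_0\xrightarrow{\ D\mu\ }E_1\xrightarrow{\ D\ }E_2\xrightarrow{\ D\ }\cdots\xrightarrow{\ D\ }E_d=E_0 .$$
\end{nota}

The spaces $E_i$ have different dimensions, so $B$ is singular. But its nilpotent part is small, and it can be handled through a small constant subspace.

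\begin{lem}\label{tech}
There are a constant projection $\pi$ of $E$, with $1\leq\rk\pi\leq\gamma b$, and matrices $\Pi,J,J',\sigma$ on $E$ over $R[1/F]$, with the following properties. The matrices $\pi,\Pi,J,J'$ have degree $0$ and preserve each $E_i$, while $\sigma$ has degree $-1$ and $\sigma E_i\subset E_{i-1}$. Moreover:
\begin{enumerate}
\item[(i)] $\Pi$ is a projection which commutes with $B$ and vanishes on $E_0$. We have $B^d\Pi=0$, and the eigenvalues of $B^d/F$ on $\ker\Pi$ are positive.
\item[(ii)] $J\Pi=\Pi=\Pi J'$, $\ J\pi=J$ and $\pi J'=J'$.
\item[(iii)] $\sigma=\Pi\sigma\Pi$, and $B\sigma=\Pi$ on $E_i$ for $i\neq1$.
\item[(iv)] If $X$ is one of $B,\Pi,J,J',\sigma$, or a constant matrix on $E$, then $fX$ is a matrix of forms of width $O(b)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use the classical Fischer decomposition. The operator $\Delta=\overline F(\partial/\partial y)$ is the adjoint of $\mu$ for the Hermitian product $\langle y^\alpha,y^\beta\rangle=\alpha!\,\delta_{\alpha\beta}$. Hence $\Delta\mu$ is an invertible constant matrix on each $S_l$, and $S_l=\ker\Delta\oplus\mu S_{l-d}$. Let $\pi$ be the projection on the first summand. Its rank is bounded by \eqref{dims}. Notice that $\Delta$ commutes with $D$.

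On $E_i$, for $1\leq i\leq d$, define
\begin{align*}
\Pi&=1-D^i\mu\,P^{-1}D^{d-i},\\
J&=1-\mu\,P^{-1}D^d,\\
J'&=1-D^i\mu\,(\Delta\mu)^{-1}D^{d-i}\mu\,P^{-1}\Delta .
\end{align*}
Put $\sigma=0$ on $E_1$, and $\sigma=D^{d-1}\mu\,P^{-1}\Pi$ on $E_i$ for $2\leq i\leq d$.

(i) Since $D^{d-i}D^i\mu=P$, the matrix $\Pi$ is the projection of $E_i$ onto $\ker D^{d-i}$ along $D^i\mu S_L=B^iE_0$. It is zero for $i=d$. Both families of subspaces are stable under $B$. On the first one $B^d$ vanishes, and on $B^iE_0$ it is conjugate to $P$. Now use Lemma \ref{P}.

(ii) The matrix $J$ is the identity on $\ker D^d\supset\ker D^{d-i}$, and $J\mu=0$. The image of $1-J'$ lies in $D^i\mu S_L\subset\ker\Pi$. Finally
$$\Delta J'=\Delta-D^i(\Delta\mu)(\Delta\mu)^{-1}D^{d-i}\mu P^{-1}\Delta=0 .$$

(iii) For $2\leq i\leq d$ we have $B\sigma=D\sigma=\Pi$. Then $D^{d-i+1}\sigma=D^{d-i}\Pi=0$, so that $\Pi\sigma=\sigma$.

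(iv) By Lemma \ref{scalar}, $F\cdot1_E$ has width $O(b)$. This settles the case of $B$ and of constant matrices. The formulas above involve only spaces $S_l$ with $l\leq L+2d$, whose dimension is at most $9s_L$. They involve $P^{-1}$ only for $l<L+d$. For such $l$ and any $\lambda\in\CC$, the matrix $P-\lambda F$ has width $O(s_L)$, by \eqref{rules} and Lemma \ref{scalar}. Write
$$\textstyle\prod_{0\leq a<L+d}(1-z/c_a)=1-zq(z).$$
By Lemma \ref{P}, $F^{L+d}P^{-1}=F^{L+d-1}q(P/F)$. Factoring $q$, we see that this is a constant times a product of matrices $P-\lambda F$, so it has width $O(s_L)$. Each of our four matrices is, on $E_i$, a sum of at most two products, in which $P^{-1}$ occurs at most twice. So $fX$ has width $O(s_L)$ on each $E_i$, and width $O(ds_L)=O(b)$ on $E$.
\end{proof}

\begin{rem}\label{dual}
Grade the dual space $E^*$ by $E^*_i=(E_{-i})^*$. Then the transpose $B^t$ is cyclic. Properties (i), (ii) and (iv) hold for the transposed matrices, with $(J')^t$ in place of $J$ and $J^t$ in place of $J'$. The matrix $\sigma^t=\Pi^t\sigma^t\Pi^t$ maps $E^*_j$ to $E^*_{j-1}$, and (iii) becomes
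$$\sigma^tB^t=\Pi^t\quad\mbox{on } E^*_j,\mbox{ for } j\neq d-1 .$$
\end{rem}

\section{The proof of the main Theorem}

In the standard basis $\varepsilon_0,\dots,\varepsilon_{d-1}$ of $\CC^d$, let $\eta$ be the nilpotent shift, with $\eta\varepsilon_i=\varepsilon_{i+1}$ for $i<d-1$ and $\eta\varepsilon_{d-1}=0$. Let $\eta'$ send $\varepsilon_{d-1}$ to $\varepsilon_0$ and the other basis vectors to $0$. Both are cyclic, and $(a\eta+a'\eta')^d=a^{d-1}a'$.

Every monomial of degree $nd$ is divisible by some $x_i^{d-1}$. So we can write $F^n=\sum x_i^{d-1}G_i$, with $\deg G_i=nd-d+1$. On $Q=(\CC^d)^{\otimes n}$ put
$$T=x_1\eta\boxplus\dots\boxplus x_n\eta,\qquad h=G_1\eta'\boxplus\dots\boxplus G_n\eta' .$$
By \eqref{twist}, $(T+\lambda h)^d=\lambda F^n$ for all $\lambda\in\CC$.

\begin{nota}
Let $K=E\otimes E^*\otimes E\otimes Q$, of dimension $k=b^3d^n$. On $K$ we consider
$$A=B\boxplus B^t\boxplus B\boxplus T=A_1+A_2+A_3+A_4,\qquad H=Z\otimes Z\otimes Z\otimes h,$$
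where the $A_\nu$ are the four terms of the twisted sum. We also put
\begin{align*}
\bPi&=\Pi\otimes\Pi^t\otimes\Pi\otimes1,&\bpi&=\pi\otimes\pi^t\otimes\pi\otimes1,\\
\bJ&=J\otimes(J')^t\otimes J\otimes1,&\bJ'&=J'\otimes J^t\otimes J'\otimes1,\\
\sigma_1&=\sigma\otimes1\otimes1\otimes1,&\sigma_2&=Z^{-1}\otimes\sigma^t\otimes1\otimes1 .
\end{align*}
The matrices in boldface satisfy the identities of Lemma \ref{tech}(ii), and $\bPi$ commutes with $A_\nu$, $H$, $\sigma_1$, $\sigma_2$. Finally, let
$$K_{ij}=E_i\otimes E^*_j\otimes E\otimes Q,\qquad V=K_{00},\qquad V'=E_0\otimes E^*_0\otimes E_0\otimes Q,$$
and let $p$ be the projection onto $V$ along the other $K_{ij}$.
\end{nota}

By \eqref{twist}, $(A+\lambda H)^d=A_1^d+A_2^d+A_3^d+\lambda F^n$. Comparing coefficients, we find
\begin{equation}\label{Ad}
A^d=A_1^d+A_2^d+A_3^d,\qquad\sum_{j=0}^{d-1}A^jHA^{d-1-j}=F^n .
\end{equation}
Decompose each of the first three factors of $K$ into the image and the kernel of $\Pi$ or $\Pi^t$. Lemma \ref{tech}(i) shows that $A^d$ vanishes on $K'=\im\bPi$. It also shows that the eigenvalues of $A^d/F$ on $K''=\ker\bPi$ are non-empty sums of positive numbers. So $A$ is invertible on $K''$, and
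\begin{equation}\label{KK}
A^d\bPi=0,\qquad\ker A\subset K',\qquad V\subset K''\subset\im A .
\end{equation}

The correction of $A$ is, up to a power of $F$, the matrix
$$\widetilde N=\bJ'\,\Gamma\,\bPi\,\bJ,\qquad\mbox{where}\quad
\Gamma=(1-A\sigma_1)^d\,HA^{d-1}H\,(1-\sigma_2A)^d .$$
It is homogeneous of degree $(2n-1)d+1$ over $R[1/F]$.

\begin{prop}\label{corr}
With the previous notation:
\begin{enumerate}
\item[(1)] $A-\lambda\widetilde N$ is invertible on $U$ for all $\lambda\in\CC^*$.
\item[(2)] There are constant projections $p_1,p_2$ of $K$ such that $\widetilde N=p_1\widetilde Np_2$, $\ pA^{d-1}p_1=0$ and $p_2A^{d-1}p=0$.
\item[(3)] $N=f^{12(3d+2)}\widetilde N$ is a matrix of forms of width $O(\gamma^2k)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $v\in\ker A$. Then $v\in K'$, so $v$ is fixed by $\bJ$ and $\bPi$, as well as by $1-\sigma_2A$. By \eqref{Ad}, $A^{d-1}Hv=F^nv$. The matrices $1-A\sigma_1$ and $\bJ'$ are congruent to the identity modulo $\im A$. For $\bJ'$ this follows from $\bPi\bJ'=\bPi$ and \eqref{KK}. Hence
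$$\widetilde Nv\equiv F^nHv\pmod{\im A},\qquad\mbox{and so}\qquad\bPi A^{d-1}\widetilde Nv=F^{2n}v .$$
As $\bPi A^{d-1}$ vanishes on $\im A$, we see that $\widetilde N$ is injective on $\ker A$, and that $\widetilde N(\ker A)\cap\im A=0$.

On the other hand, $\widetilde N$ factors through $A^{d-1}K'\subset\ker A$. So its rank is at most $\dim\ker A$, and $\im\widetilde N=\widetilde N(\ker A)$. Thus, if $Au=\lambda\widetilde Nu$ with $\lambda\neq0$, both sides vanish, and $u=0$.

\smallskip
(2) Let $p_1$ and $p_2$ be the projections onto
$$\textstyle\bigoplus_{j\neq0}K_{1j}\qquad\mbox{and}\qquad\bigoplus_{i\neq0}K_{i,d-1},$$
along the remaining $K_{ij}$. Each $A_\nu$ either fixes the indices $i,j$, or raises one of them by $1$ modulo $d$. At least $d$ such steps are needed to go from $(1,j)$, with $j\neq0$, to $(0,0)$. The same is true for going from $(0,0)$ to $(i,d-1)$, with $i\neq0$. Hence $pA^{d-1}p_1=0=p_2A^{d-1}p$.

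The space $K'$ is the sum of its intersections with the $K_{ij}$ for $1\leq i,j\leq d-1$. On $K'\cap K_{ij}$, the matrix $1-A\sigma_1$ is the identity if $i=1$. If $i>1$, it equals $-(A_2+A_3+A_4)\sigma_1$ by Lemma \ref{tech}(iii), so it lowers $i$ by $1$. Therefore $(1-A\sigma_1)^dK'\subset\im p_1$.

Similarly, if $j<d-1$, then $1-\sigma_2A$ equals $-\sigma_2(A_1+A_3+A_4)$ on $K'\cap K_{ij}$, by Remark \ref{dual}. So it lowers $j$ by $1$. After $j$ steps the second index is $0$, and there $K'$ vanishes. Therefore $(1-\sigma_2A)^d\bPi$ is zero on $\ker p_2$.

Since $\bJ$ and $\bJ'$ preserve each $K_{ij}$, we get $\widetilde N=p_1\widetilde Np_2$.

\smallskip
(3) For a matrix $X$ on $K$, put $[X]=\bpi X\bPi\bJ$. If $X'$ commutes with $\bPi$, then $[X][X']=[XX']$, because $\bJ\bpi\bPi=\bPi$. Hence $\widetilde N=[\bJ'\Gamma]$ is a product of $3d+2$ matrices $[X]$, where $X$ is one of
$$\bJ',\qquad1-A\sigma_1,\qquad H,\qquad A,\qquad1-\sigma_2A .$$
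Each of these is a sum of at most five terms $X_1\otimes X_2\otimes X_3\otimes X_4$ of the same degree. Here $X_4\in\{1,T,h\}$, and each of $X_1,X_2,X_3$ is a product of at most two of the matrices of Lemma \ref{tech}(iv), or of their transposes. By \eqref{rules}, it is enough to bound the width of
$$f^{12}\,[X_1\otimes X_2\otimes X_3\otimes X_4]=W_1\otimes W_2\otimes W_3\otimes X_4,$$
where $W_\nu=f^4\pi X_\nu\Pi J$ for $\nu=1,3$, and $W_2=f^4\pi^tX_2\Pi^t(J')^t$.

The $W_\nu$ are matrices of forms of width $O(b)$. They do not change when multiplied on either side by $\pi$ (by $\pi^t$, if $\nu=2$). So our matrix is the product of
\begin{gather*}
W_1\otimes\pi^t\otimes\pi\otimes1,\qquad\pi\otimes W_2\otimes\pi\otimes1,\\
\pi\otimes\pi^t\otimes W_3\otimes1,\qquad\pi\otimes\pi^t\otimes\pi\otimes X_4 .
\end{gather*}
By \eqref{rules}, the first three have width $O(b\,(\gamma b)^2d^n)=O(\gamma^2k)$. The last one is either constant, or a sum of $n$ matrices $G(x)c$, with $1\leq\deg G\leq nd$ and $c$ constant of rank at most $\gamma^3k$. By Lemma \ref{scalar}, its width is then at most $4n(\gamma^3k+s_{n^2d})$. Since $L\geq n^2d$ and $\gamma b\geq1$, we have $n\gamma\leq1$ and $ns_{n^2d}\leq d^nb\leq\gamma^2k$. So this width is $O(\gamma^2k)$ too.
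\end{proof}

We can now prove the result stated in the Introduction.

\begin{thm}\label{main}
There is an absolute constant $C$ such that $d\rho(F)\leq(nd)^{Cn}$ for every non-zero form $F$ of degree $d\geq2$ in $n\geq2$ variables.
\end{thm}
\begin{proof}
The matrix $N$ of Proposition \ref{corr} has degree $e+1$, where
$$e=24(3d+2)(L+d)d+(2n-1)d=O(d^2L).$$
Notice that $d$ divides $e$. Factor $N=N_e\cdots N_0$ into linear matrices, through spaces $Y_1,\dots,Y_e$ of dimension $w(N)=O(\gamma^2k)$. By Proposition \ref{corr}(2), we may replace $N_0$ by $N_0p_2$ and $N_e$ by $p_1N_e$. We check the assumptions of Lemma \ref{close}.

Conditions (c) and (d) follow from Proposition \ref{corr}. By \eqref{Ad}, $A^d$ preserves every $K_{ij}$, and it is invertible on $V\subset K''$. This gives (a).

A product of $d-1$ of the $A_\nu$ which involves $A_1$ or $A_2$ maps $V$ to $\ker p$. So $pA^{d-1}|_V=(A_3+A_4)^{d-1}$. The matrix $A_3+A_4$ commutes with $\Sigma$, and its $d$-th power is $A_3^d$. Hence
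$$\Theta^d=\Sigma^{-d}(A_3^d)^{d-1}.$$
Both $\Sigma$ and $A_3^d$ restrict to automorphisms of $V'$, the second one because $B^d=P$ on $E_0$. Since $d$ divides $e$, condition (b) holds.

Finally,
$$\sum_j\dim Y_j=O(d^2L\gamma^2k)=O\Big(\frac{n^2d^4}{L}\,k\Big),\qquad
\dim V'=s_L^3d^n\geq\frac{k}{27d^3}.$$
So the last assumption of Lemma \ref{close} holds for $L=C_0n^2d^7$, where $C_0$ is a large enough absolute integer.

We obtain a linear matrix which is invertible on $U$. Its size is
$$k\dim V'\leq27d^{2n+3}s_L^6\leq27d^{2n+3}(L+1)^{6n}=(nd)^{O(n)}.$$
Remark \ref{reduc} concludes the proof.
\end{proof}

\section{Improvements and open questions}

We have made no effort to get a small value of $C$. For few variables, the following construction is better. It is also canonical enough to respect all the symmetries of $F$. Equivariant determinantal representations with affine entries are studied in \cite{LR15}. The staircase weight used below is the one which gives homogeneous Ulrich bundles on Veronese varieties in \cite{ES03}.

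\begin{thm}\label{equiv}
There are a representation $K$ of $GL_n$, of dimension $k=d^{\binom{n+1}2}$, and a matrix $M(x,F)$ on $K$, linear in $x$ and affine in the coefficients of $F\in R_d$, such that
$$M(gx,F\circ g^{-1})=g\,M(x,F)\,g^{-1}\quad(g\in GL_n),\qquad\det M(x,F)=F(x)^{k/d}.$$
Moreover $\rho(F)\leq d^{\binom{n+1}2-2}$ for every $F\neq0$.
\end{thm}
\begin{proof}
Let $K$ be the irreducible representation of $GL_{n+1}$ with highest weight $\nu_j=(d-1)(n+1-j)$, $1\leq j\leq n+1$. By Weyl's formula it has dimension $k$. Under $GL_n$ it is the sum of the irreducible representations $K_\lambda$ with $\nu_j\geq\lambda_j\geq\nu_{j+1}$, each occurring once. Write $e_{ij}$ for the elementary matrices of $\mathfrak{gl}_{n+1}$.

For $x\in\CC^n$, let $u_j(x)$ be the component of $\sum x_ie_{i,n+1}$ which raises $\lambda_j$ by $1$. For a linear form $\ell=\sum\ell_ix_i$, let $v_j(\ell)$ be the component of $\sum\ell_ie_{n+1,i}$ which lowers $\lambda_j$ by $1$. By polarization, there is a unique $v_j(x,F)$, linear in $F$, such that $v_j(x,\ell^d)=\ell(x)v_j(\ell)^{d-1}$. For general constants $a_1,\dots,a_n$, put
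$$M_j=u_j(x)+v_j(x,F),\qquad M=\textstyle\sum_ja_jM_j .$$
These matrices are equivariant, so $\det M$ is an invariant of the pair $(x,F)$.

Let $o=(0,\dots,0,1)$. Any $x\neq0$ can be moved to $o$. The stabilizer of $o$ then carries $F$ to $F(tx_1,\dots,tx_{n-1},x_n)$, which tends to $F(o)x_n^d$ as $t\to0$. So $\det M(x,F)$ depends only on the number $F(x)$. Being homogeneous of degree $k$ in $x$, it equals $\kappa F(x)^{k/d}$, where $\kappa=\det M(o,x_n^d)$.

To see that $\kappa\neq0$, use the Gelfand--Tsetlin basis of $K$. It is indexed by interlacing patterns with rows $\nu,\lambda,\lambda',\dots$. By the Gelfand--Tsetlin formulas \cite[Theorem 2.3]{Mo06}, $u_j(o)$ and $v_j(x_n)$ change only the entry $\lambda_j$ of a pattern, by $+1$ and $-1$ respectively. The coefficient is non-zero whenever the new array is a pattern, and otherwise the result is $0$.

Fix $\lambda'$ and all the shorter rows. The corresponding patterns span a subspace $W$, stable under every $M_j(o,x_n^d)$. Put $\lambda'_0=+\infty$ and $\lambda'_n=-\infty$, and let $j$ be the least positive index with $\lambda'_j\leq\nu_{j+1}$. Then $\lambda'_{j-1}>\nu_j$. So the condition $\lambda'_{j-1}\geq\lambda_j\geq\lambda'_j$ leaves $\lambda_j$ free to take all the $d$ values from $\nu_{j+1}$ to $\nu_j$. The matrix $M_j(o,x_n^d)$ permutes these values cyclically, with non-zero coefficients, so it is invertible on $W$. Hence a general combination of the $M_j(o,x_n^d)$ is invertible on each of the finitely many subspaces $W$. Thus $\kappa\neq0$, and after rescaling $\kappa=1$.

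Finally, $M$ is cyclic for the grading by $\sum\lambda_j$ modulo $d$. Since it is generically invertible, its $d$ blocks are square, of size $k/d$. Their determinants divide $F(x)^{k/d}$, and $F(x)$ is irreducible as a polynomial in $x$ and in the coefficients of $F$. So the determinant of each block is a non-zero constant times $F(x)^{k/d^2}$.
\end{proof}

Example \ref{count} says little when $d$ is fixed and $n$ grows. In that range the lower bound comes from topology. Divisibility conditions of this kind are proved for Ulrich bundles in \cite{LT26} and \cite{K26}. We give a short argument which does not need $F$ to annihilate the cokernel.

\begin{prop}\label{top}
Assume that $F$ defines a smooth hypersurface, and let $q$ be a prime divisor of $d$. Then $d\rho(F)\geq q^{(\lfloor n/2\rfloor-1)/(q-1)}$.
\end{prop}
\begin{proof}
Put $j=\lfloor n/2\rfloor-1$, and let $G$ be the group generated by a primitive $q$-th root of unity $\omega$. The affine hypersurface $F=1$ is stable under $G$, and it is $(n-2)$-connected \cite{Mi68}. Since $G$ acts freely on the unit sphere $S^{2j+1}\subset\CC^{j+1}$ and $2j+1\leq n-1$, there is a $G$-equivariant map $S^{2j+1}\to\{F=1\}$.

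Let $M$ be a linear $m\times m$ matrix, invertible on $U$. As $M(\omega x)=\omega M(x)$, it trivializes $m$ copies of the line bundle $\xi$ on $S^{2j+1}/G$ associated with the standard character. The complex $K$-ring of this lens space is $\ZZ[\xi]/(\xi^q-1,(\xi-1)^{j+1})$, see \cite[\S2.7]{A67}. Sending $\xi$ to $\omega$, we find that $(\omega-1)^{j+1}$ divides $m(\omega-1)$ in $\ZZ[\omega]$. Since $(q)=(\omega-1)^{q-1}$, the exponent of $q$ in $m$ is at least $j/(q-1)$.
\end{proof}

We do not know the answer to the following questions.

\medskip\noindent
{\bf Problem 1.} For fixed $n\geq4$ and general $F$, does $\rho(F)$ grow like $d^{(n-3)/2}$, as \eqref{lower} suggests? For $n=4$, our results put the exponent between $1/2$ and $8$.

\medskip\noindent
{\bf Problem 2.} Can $(nd)^{Cn}$ be replaced by $d^{Cn}$?

\medskip\noindent
{\bf Problem 3.} Does the Main Theorem remain true if one also asks that $F$ annihilate the cokernel of the matrix?

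\section{Extension to other degree matrices and to higher codimension}\label{ext}

Recall from \cite{CG15} that an integer matrix $(a_{ij})$ is \emph{homogeneous} if $a_{ij}+a_{lm}=a_{im}+a_{lj}$ for all indices. As in that paper, we let the zero polynomial have every degree. The Main Theorem gives a single determinant for every degree matrix, once its rows and columns are repeated. The form need not be general, and negative entries are allowed off the diagonal.

\begin{cor}
For every form $F$ of degree $d$ in $n$ variables there is an integer $1\leq m\leq(nd)^{Cn}$ with the following property. Let $(a_{ij})$ be any homogeneous $k\times k$ matrix of trace $d$ with non-negative diagonal. Then $F^m=\det(M_{ij})$, where each $M_{ij}$ is an $m\times m$ block of forms of degree $a_{ij}$.
\end{cor}
\begin{proof}
Let $M$ be the matrix given by Theorem \ref{main}, and let $m$ be its size, so that $\det M=F^{m/d}$. Take $M_{ii}=M^{a_{ii}}$, and $M_{ij}=0$ for $i\neq j$.
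\end{proof}

\begin{proof}[Proof of Corollary \ref{ci}]
Let $F_1,\dots,F_c$ be the equations of $X$. Choose linear matrices $M_i$, of size $m_i\leq(nd_i)^{Cn}$, whose determinants are powers of the $F_i$. The tensor product of the complexes
$$R(-1)^{m_i}\xrightarrow{\ M_i\ }R^{m_i}$$
is a linear free complex of length $c$. It is exact outside the cone over $X$, which has codimension $c$. By the Acyclicity Lemma \cite{PS73}, such a complex is a resolution. It resolves the tensor product of the cokernels of the $M_i$. This module has depth $n-c$ and $\prod m_i$ generators, all of degree $0$, and its support is the cone over $X$. The associated sheaf $\mathcal E$ has $h^0(\mathcal E)=\prod m_i$, as one reads from the resolution, since $c\leq n-1$.
\end{proof}

\begin{thebibliography}{HUB91}

\bibitem[A67]{A67} M.F. Atiyah.
\newblock {\em K-theory.} Benjamin, 1967.

\bibitem[BH89]{BH89} J. Backelin and J. Herzog.
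\newblock {\em On Ulrich-modules over hypersurface rings.}
\newblock In: Commutative Algebra, MSRI Publ. 15, Springer, 1989, 63--68.

\bibitem[B18]{B18} A. Beauville.
\newblock {\em An introduction to Ulrich bundles.}
\newblock Eur. J. Math. 4 (2018), 26--36.

\bibitem[BC92]{BC92} M. Ben-Or and R. Cleve.
\newblock {\em Computing algebraic formulas using a constant number of registers.}
\newblock SIAM J. Comput. 21 (1992), 54--58.

\bibitem[BES17]{BES17} M. Bl\"aser, D. Eisenbud and F.-O. Schreyer.
\newblock {\em Ulrich complexity.}
\newblock Differential Geom. Appl. 55 (2017), 128--145.

\bibitem[CG15]{CG15} L. Chiantini and A.V. Geramita.
\newblock {\em Expressing a general form as a sum of determinants.}
\newblock arXiv:1503.04409.

\bibitem[D21]{D21} L.E. Dickson.
\newblock {\em Determination of all general homogeneous polynomials expressible as determinants with linear elements.}
\newblock Trans. Amer. Math. Soc. 22 (1921), 167--179.

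\bibitem[ES03]{ES03} D. Eisenbud and F.-O. Schreyer, with an appendix by J. Weyman.
\newblock {\em Resultants and Chow forms via exterior syzygies.}
\newblock J. Amer. Math. Soc. 16 (2003), 537--579.

\bibitem[HUB91]{HUB91} J. Herzog, B. Ulrich and J. Backelin.
\newblock {\em Linear maximal Cohen--Macaulay modules over strict complete intersections.}
\newblock J. Pure Appl. Algebra 71 (1991), 187--202.

\bibitem[K26]{K26}
{\em A K-theory obstruction to ranks of Ulrich bundles.}
\newblock Preprint, arXiv:2612.10140.

\bibitem[LR15]{LR15} J.M. Landsberg and N. Ressayre.
\newblock {\em Permanent v. determinant: an exponential lower bound assuming symmetry and a potential path towards Valiant's conjecture.}
\newblock arXiv:1508.05788.

\bibitem[LRT26]{LRT26} A.F. Lopez, D. Raychaudhury and Y. Takahashi.
\newblock {\em A linear lower bound on the Ulrich complexity of hypersurfaces.}
\newblock arXiv:2607.03944.

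\bibitem[LT26]{LT26} A.F. Lopez and Y. Takahashi.
\newblock {\em A lower bound on the Ulrich complexity of some complete intersections.}
\newblock arXiv:2612.13195.

\bibitem[Mi68]{Mi68} J. Milnor.
\newblock {\em Singular points of complex hypersurfaces.}
\newblock Ann. of Math. Studies 61, Princeton, 1968.

\bibitem[Mo06]{Mo06} A.I. Molev.
\newblock {\em Gelfand--Tsetlin bases for classical Lie algebras.}
\newblock In: Handbook of Algebra, Vol. 4, Elsevier, 2006, 109--170.

\bibitem[N91]{N91} N. Nisan.
\newblock {\em Lower bounds for non-commutative computation.}
\newblock Proc. 23rd ACM STOC (1991), 410--418.

\bibitem[PS73]{PS73} C. Peskine and L. Szpiro.
\newblock {\em Dimension projective finie et cohomologie locale.}
\newblock Publ. Math. IH\'ES 42 (1973), 47--119.

\bibitem[P17]{P17} A. Potechin.
\newblock {\em A note on amortized branching program complexity.}
\newblock Proc. 32nd Computational Complexity Conference, LIPIcs 79 (2017).

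\bibitem[V79]{V79} L.G. Valiant.
\newblock {\em Completeness classes in algebra.}
\newblock Proc. 11th ACM STOC (1979), 249--261.

\end{thebibliography}
\end{document}
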